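# Sharp bounds in the Tits alternative for outer automorphism groups of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_\Gamma$ be any right-angled Artin group of dimension $d$. We show that every subgroup of the level 3 congruence subgroup of $\mathrm{Out}(A_\Gamma)$ either contains $F_2$ or has nilpotent commutator subgroup of class at most $\lfloor 2d/3\rfloor$. The largest virtual derived length of a solvable subgroup in dimension $d$ is exactly $\lfloor\log_2(8d/3)\rfloor$. Charney and Vogtmann had asked whether it is at most $d$. We also show that solvable subgroups are separable and that untwisted solvable subgroups are virtually abelian, and we determine the graphs for which all solvable subgroups are virtually abelian. The main tool is an embedding theorem for groups of automorphisms of free products.

## 1. Introduction

Let $\Gamma$ be a finite nonempty simplicial graph with vertex set $V$. The *dimension* of the right-angled Artin group $A_\Gamma$ is the largest size of a clique in $\Gamma$. The *untwisted subgroup* $U(A_\Gamma)\le \mathrm{Out}(A_\Gamma)$ is generated by graph symmetries, inversions, partial conjugations, and transvections between non-adjacent vertices.

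Call a group *small* if it does not contain $F_2$. The *virtual derived length* of a solvable group is the least derived length of a finite-index subgroup. Write $\mu(G)$ for the supremum of the virtual derived lengths of the solvable subgroups of $G$.

### Previous results

Charney and Vogtmann [CV2], and independently Minasyan [Mi], proved that $\mathrm{Out}(A_\Gamma)$ is residually finite. For *homogeneous* graphs of dimension $d$, Charney and Vogtmann also proved that:

- $\mathrm{Out}(A_\Gamma)$ satisfies the Tits alternative;
- $\mu(\mathrm{Out}(A_\Gamma))\le d$;
- small subgroups of $U(A_\Gamma)$ are virtually abelian.

They asked whether the first two statements hold for all graphs [CV2, §7].

Horbez [Ho1] proved the Tits alternative for all $\Gamma$, through a theorem on free products. That theorem applies to classes of groups closed under extensions, such as virtually polycyclic groups, and he asked about a version for abelian groups. Residual finiteness and the Tits alternative have since been extended to outer automorphism groups of virtually special groups, by Antolín–Minasyan–Sisto [AMS] and Fioravanti [Fi] respectively. Fioravanti also excludes subgroups $BS(m,n)$ with $|m|\ne|n|$.

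Day [Da] determined when the whole group $\mathrm{Out}(A_\Gamma)$ is virtually nilpotent, and computed its class in that case. Heisenberg groups of automorphisms are constructed in [CV2, AG]. In $\mathrm{Out}(F_n)$, solvable subgroups are virtually abelian [BFH, Al], abelian at level 3 [HM], and separable [LM].

To my knowledge, the bound on $\mu$ and the statement about $U(A_\Gamma)$ have remained open for general graphs, and no sublinear bound on $\mu$ was known even for homogeneous graphs.

### New results

Let $h(\Gamma)$ be the largest $n$ for which there are distinct vertices with
$$\mathrm{st}(v_1)\subseteq \mathrm{st}(v_2)\subseteq\dots\subseteq \mathrm{st}(v_n).$$
Such vertices form a clique, so $1\le h(\Gamma)\le\dim A_\Gamma$. Let $\mathrm{Out}(A_\Gamma)[3]$ be the finite-index subgroup acting trivially on $H_1(A_\Gamma;\mathbb Z/3)$.

**Theorem A.** *Let $\Gamma$ be any finite nonempty graph and $h=h(\Gamma)$. Let $H\le\mathrm{Out}(A_\Gamma)$ be small, and put $H_3=H\cap\mathrm{Out}(A_\Gamma)[3]$.*

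1. *$H_3$ is torsion-free polycyclic, and $[H_3,H_3]$ is nilpotent of class at most $\lfloor 2h/3\rfloor$. Hence $H_3$ has derived length at most $\lfloor\log_2(8h/3)\rfloor$.*
2. *If $H\le U(A_\Gamma)$, then $H_3$ is free abelian of finite rank.*
3. *$H$ is closed in the profinite topology of $\mathrm{Out}(A_\Gamma)$.*

Residual finiteness is the case $H=1$ of (3).

**Theorem B.** *For every $\Gamma$, with $h=h(\Gamma)$,*
$$\lceil\log_2h\rceil\le\mu(\mathrm{Out}(A_\Gamma))\le\lfloor\log_2(8h/3)\rfloor\le\lceil\log_2h\rceil+1 .$$
*For every $d\ge1$, both bounds of Theorem A(1) are attained for $A_\Gamma=\mathbb Z^d*\mathbb Z$, and cannot be improved by passing to finite-index subgroups. So the maximum of $\mu(\mathrm{Out}(A_\Gamma))$ in dimension $d$ is exactly $\lfloor\log_2(8d/3)\rfloor$.*

This number is at most $d$, so the remaining question of [CV2, §7] has a positive answer.

**Theorem C.** *The following are equivalent.*

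1. *Every small subgroup of $\mathrm{Out}(A_\Gamma)$ is virtually abelian.*
2. *$\mathrm{Out}(A_\Gamma)$ does not contain the integer Heisenberg group.*
3. *Whenever $u\neq v$ and $\mathrm{st}(u)\subseteq\mathrm{st}(v)$:*
   - *(i) no vertex $x\notin\{u,v\}$ has $\mathrm{lk}(x)\subseteq\mathrm{st}(u)$;*
   - *(ii) at most one component of $\Gamma-\mathrm{st}(u)$ is not contained in $\mathrm{st}(v)$.*

These results rest on a theorem about arbitrary free products. Write $\mathrm{Hol}(G)=G\rtimes\mathrm{Aut}(G)$, with product $(g,\alpha)(g',\alpha')=(g\,\alpha(g'),\alpha\alpha')$. This group contains $\mathrm{Aut}(G)$ and maps onto $\mathrm{Out}(G)$.

Let $G=G_1*\dots*G_k*F_r$ be the Grushko decomposition of a finitely generated group, and put $\mathrm{gr}(G)=k+r$. Each $G_i$ is self-normalising. So there are restriction maps $\mathrm{res}_i$ to $\mathrm{Out}(G_i)$, defined on finite-index subgroups of $\mathrm{Out}(G)$ and $\mathrm{Hol}(G)$.

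**Theorem D.** *Suppose $\mathrm{gr}(G)\ge2$, and let $P$ be a small subgroup of $\mathrm{Out}(G)$ or $\mathrm{Hol}(G)$. Then a finite-index subgroup of $P$ embeds in a finite product*
$$\mathbb R^m\times\mathrm{Hol}(G_{i_1})\times\dots\times\mathrm{Hol}(G_{i_l}),$$
*in such a way that the coordinate in $\mathrm{Hol}(G_{i_j})$ lifts $\mathrm{res}_{i_j}$.*

In particular, if all small subgroups of each $\mathrm{Hol}(G_i)$ are virtually abelian, the same holds for $\mathrm{Out}(G)$. This is an abelian version of Horbez's theorem. The hypothesis is necessary when $r\geq 1$, because for any groups $B\neq1$ and $B'$ there is an embedding
$$\mathrm{Hol}(B)\hookrightarrow\mathrm{Out}(B*\langle t\rangle*B').\tag{1}$$
Here $(g,\alpha)$ acts by $\alpha$ on $B$, by $t\mapsto tg$, and trivially on $B'$. If this automorphism is conjugation by $b$, then $b\in B$ and $btb^{-1}=tg$, which forces $b=1$.

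Adding an isolated vertex does not change $h(\Gamma)$. So by (1), Theorem A also applies to subgroups of $\mathrm{Aut}(A_\Gamma)$.

## 2. Free products

Let $G$ be as in Theorem D. Consider decompositions $G=B_1*\dots*B_p*F_n$ with all $B_j\ne1$ and $p+n\ge2$. Let $\mathcal F$ be the set of conjugacy classes of the $B_j$, and $\mathrm{Out}(G,\mathcal F)$ the group fixing each of these classes. A *$(G,\mathcal F)$-tree* is an $\mathbb R$-tree with a nontrivial minimal isometric $G$-action in which each $B_j$ fixes a point. A *direction* at a point $x$ of a tree $T$ is a component of $T-\{x\}$.

We use the following results of Horbez.

**(H1)** [Ho1, Introduction and §§2, 5] If $(p,n)$ is $(2,0)$ or $(1,1)$, then $\mathrm{Out}(G,\mathcal F)$ preserves the Bass–Serre tree of the corresponding one-edge free splitting. Otherwise, every small subgroup of $\mathrm{Out}(G,\mathcal F)$ virtually fixes either the conjugacy class of a proper $(G,\mathcal F)$-free factor, or the homothety class of a $(G,\mathcal F)$-tree with trivial arc stabilisers.

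A *proper $(G,\mathcal F)$-free factor* is a factor $B$ of a nontrivial splitting $G=B*B'$ such that each $B_j$ is conjugate into $B$ or $B'$, and $B$ is not conjugate to any $B_j$. It is a free product of conjugates of $q$ distinct $B_j$ and a free group $F_s$, with $q\geq2$ or $s\geq1$.

**(H2)** [Ho2, §4.1] Let $T$ be a $(G,\mathcal F)$-tree with trivial arc stabilisers. For $x\in T$, let $\mathrm{rk}(G_x)$ be the Kurosh rank of its stabiliser relative to $\mathcal F$, and let $v(x)$ be the number of $G_x$-orbits of directions at $x$. Then the numbers $i(x)=2\,\mathrm{rk}(G_x)+v(x)-2$ are nonnegative, and
$$\sum_{x\in G\backslash T}i(x)\le 2(p+n)-2 .$$

Call a point *special* if it is a branch point or has nontrivial stabiliser.

**Lemma 2.1.** *A small subgroup $H\le\mathrm{Out}(G)$ virtually fixes the homothety class of a nontrivial minimal $G$-tree $T$ with trivial arc stabilisers, in which every $G_i$ fixes a point, such that:*

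- *(a) there are finitely many $G$-orbits of directions at special points;*
- *(b) each $G_x$ is a finite free product of conjugates of the $G_i$ and copies of $\mathbb Z$, and $\mathrm{gr}(G_x)<\mathrm{gr}(G)$.*

*Proof.* Among decompositions for which $H$ is virtually contained in $\mathrm{Out}(G,\mathcal F)$, choose one minimising $p+2n$. The Grushko decomposition shows that one exists. A virtually invariant proper $(G,\mathcal F)$-free factor would give another such decomposition, with parameters $(p-q+1,n-s)$, contradicting minimality. So (H1) gives a virtually invariant $(G,\mathcal F)$-tree $T$ with trivial arc stabilisers. Each $G_i$ is conjugate into some $B_j$, so it fixes a point.

Special points have $i(x)\ge1$, so (H2) gives (a). Since $v(x)\ge1$, it also gives $\mathrm{rk}(G_x)<p+n$.

A nontrivial element fixes at most one point. Hence a conjugate of $B_j$ that meets $G_x$ nontrivially lies in $G_x$, and any two such conjugates of $B_j$ are conjugate in $G_x$. By Kurosh's theorem, $G_x$ is the free product of conjugates of $q$ distinct $B_j$ and a free group $F_s$, with $q+s<p+n$. The non-free Grushko factors of the $B_j$ are conjugates of the $G_i$, and
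$$\mathrm{gr}(G)-\mathrm{gr}(G_x)\ge(p-q)+(n-s)>0 .$$
This proves (b). ∎

Step 1 below is a variant of the Guirardel–Levitt description of stabilisers of trees, which is used in [Ho1, §3] and [GH]. We give a direct proof.

**Proof of Theorem D.** If $G=\mathbb Z/2*\mathbb Z/2$, then $\mathrm{Out}(G)$ is finite and $\mathrm{Hol}(G)$ is virtually $\mathbb Z^2$. We exclude this case and induct on $\mathrm{gr}(G)$. We pass to finite-index subgroups of $P$ freely.

Let $H$ be the image of $P$ in $\mathrm{Out}(G)$. It is small, so we may assume that it fixes the homothety class of a tree $T$ as in Lemma 2.1. Let $E\le\mathrm{Aut}(G)$ be the preimage of $H$, and identify $G$ with $\mathrm{Inn}(G)\le E$.

Since $G$ contains $F_2$ and arc stabilisers are trivial, $G$ preserves no line and fixes no end of $T$. So each $\alpha\in E$ is realised by a unique homothety of $T$ satisfying $\alpha\cdot(gy)=\alpha(g)(\alpha\cdot y)$ [CM]. This extends the action of $G$ to $E$. The dilation factor descends to a homomorphism $\lambda:H\to\mathbb R_{>0}$.

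Let $\mathcal D$ be the set of directions at special points. It is nonempty because $T$ is not a line. An isometry fixing a direction fixes an arc, so $G$ acts freely on $\mathcal D$. By (a), we may assume that $E$ preserves each $G$-orbit in $\mathcal D$. For $\delta\in\mathcal D$ based at $x$, we obtain two homomorphisms.

- Each $\phi\in H$ has a unique representative $s_\delta(\phi)\in E$ fixing $\delta$. This defines $s_\delta:H\to E_x$.
- For $\alpha\in E_x$ there is a unique $c(\alpha)\in G_x$ with $\alpha\delta=c(\alpha)\delta$. We have $c(\alpha\beta)=\alpha(c(\beta))\,c(\alpha)$. So
$$\theta_\delta:E_x\to\mathrm{Hol}(G_x),\qquad \theta_\delta(\alpha)=(c(\alpha)^{-1},\alpha|_{G_x})$$
is a homomorphism. It is injective on $G_x$.

It suffices to embed a finite-index subgroup of $P$ in a finite product of copies of $\mathbb R$ and groups $\mathrm{Hol}(G_x)$, so that the automorphism part of each coordinate is the restriction of a representative of the given outer class. Indeed, the image in each $\mathrm{Hol}(G_x)$ is small. If $\mathrm{gr}(G_x)\ge2$, the inductive hypothesis applies to it by (b). If $G_x$ is conjugate to some $G_i$, the factor already has the required form. If $G_x$ is trivial or infinite cyclic, then $\mathrm{Hol}(G_x)$ virtually embeds in $\mathbb R$. The assertion about $\mathrm{res}_i$ follows because restrictions compose.

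*Step 1: $P=H\le\mathrm{Out}(G)$.* Choose representatives $\delta_1,\dots,\delta_t$ of the $G$-orbits in $\mathcal D$, such that their base points $x_1,\dots,x_t$ are equal whenever they lie in the same orbit. We claim that $\log\lambda$ and the maps $\theta_{\delta_j}\circ s_{\delta_i}$ with $x_i=x_j$ are jointly injective.

Let $\phi$ lie in all their kernels. Its representatives act by isometries. The representative $s_{\delta_i}(\phi)$ commutes with $G_{x_i}$ and fixes each $\delta_j$ based at $x_i$. It therefore fixes every direction at $x_i$. Conjugating by $G$, we see that at every special point some representative of $\phi$ fixes all directions. By uniqueness:

> $(*)$ A representative of $\phi$ that fixes one direction at a special point fixes all directions at that point.

Let $\alpha=s_{\delta_1}(\phi)$. Its fixed set $Y$ is a closed subtree containing an arc. Suppose $y\notin Y$, and let $z$ be the point of $Y$ nearest to $y$. Then $\alpha$ fixes a direction at $z$ that meets $Y$. It does not fix the direction containing $y$, since otherwise it would fix an initial segment of $[z,y]$. So there are at least three directions at $z$, and this contradicts $(*)$.

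Thus $\alpha$ acts trivially on $T$. Since $G$ acts faithfully, $\alpha=1$.

*Step 2: $P\le\mathrm{Aut}(G)$.* Put $N=P\cap G$. By Step 1 it suffices to find, after passing to finite index, one more homomorphism of the permitted kind that is injective on $N$. Assume $N\ne1$.

Suppose all elements of $N$ are elliptic. Two elliptic elements with disjoint fixed sets have a hyperbolic product, so $N$ fixes a unique point $x$. Then $x$ is special and $P\le E_x$. Use $\theta_\delta$ for any direction $\delta$ at $x$.

Suppose instead that $N$ contains a hyperbolic element. Being small, $N$ preserves a line or fixes an end [CM]. In the second case each commutator fixes a ray, so $N$ is abelian and again preserves a line. This line $L$ is the axis of every hyperbolic element of $N$, so $P$ preserves it.

The group $N$ acts faithfully on $L$. Its subgroup $N^+$ of translations is abelian and meets every conjugate of every $G_i$ trivially. By Kurosh's theorem, $N^+\cong\mathbb Z$. Since $P$ normalises $N^+$, it acts isometrically on $L$. A subgroup of index at most two acts by translations, and this gives the required homomorphism to $\mathbb R$.

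*Step 3: $P\le\mathrm{Hol}(G)$.* For any centreless group $G$, the map
$$\mathrm{Hol}(G)\to\mathrm{Aut}(G)\times\mathrm{Aut}(G),\qquad(g,\alpha)\mapsto(\alpha,\mathrm{ad}_g\circ\alpha)\tag{2}$$
is an injective homomorphism whose two coordinates have the same outer class. Apply Step 2 to both projections of $P$. ∎

## 3. Reduction to smaller graphs

### Background

We identify subsets $\Lambda\subseteq V$ with induced subgraphs. A *join* is a set $J_1\sqcup J_2$, with both parts nonempty, in which every vertex of $J_1$ is adjacent to every vertex of $J_2$. The *domination* preorder is defined by $u\le v$ if $\mathrm{lk}(u)\subseteq\mathrm{st}(v)$. For adjacent vertices it means $\mathrm{st}(u)\subseteq\mathrm{st}(v)$. We use the following facts.

**(F1)** [Ser, La] $\mathrm{Aut}(A_\Gamma)$ is generated by graph symmetries, inversions, transvections $u\mapsto uv$ and $u\mapsto vu$ for distinct $u\le v$, and partial conjugations of a component of $\Gamma-\mathrm{st}(v)$ by $v$. Omitting the symmetries gives a normal finite-index subgroup $\mathrm{Aut}^0(A_\Gamma)$, with image $\mathrm{Out}^0(A_\Gamma)$. The transvections and partial conjugations alone also generate a finite-index subgroup.

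**(F2)** [Ser], [CCV, Proposition 2.2] The centraliser of $A_\Lambda$ is $A_{\Lambda^\perp}$, where $\Lambda^\perp=\bigcap_{v\in\Lambda}\mathrm{st}(v)$. Its normaliser is $A_\Lambda A_{\Lambda^\perp}$. The centraliser of a nontrivial element is either cyclic or conjugate into $A_J$ for some join $J$.

**(F3)** [AM, §3] Any intersection of *parabolic* subgroups, that is, conjugates of subgroups $A_\Lambda$, is parabolic.

**(F4)** [Ba] Small subgroups of $A_\Gamma$ are abelian.

**(F5)** [KK]; see also [KMT, §2]. The *extension graph* $\Gamma^e$ has as vertices the conjugates of elements of $V$, two being adjacent when they commute. Suppose $\Gamma$ is connected, is not a join, and has at least two vertices. Then an element not conjugate into any $A_J$, with $J$ a join, has positive stable translation length on $\Gamma^e$.

**(F6)** Small subgroups of $\mathrm{Out}(A_\Gamma)$ are virtually polycyclic. This is Horbez's induction [Ho1, §7] for the class of virtually polycyclic groups. His free product theorem covers this class. For connected graphs one uses [CV1, Theorem 4.2 and Proposition 4.4], where the kernels are finitely generated abelian, together with the theorems of Tits and Mal'cev for $GL_n(\mathbb Z)$.

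**Lemma 3.1.**

- *(a) If $S\subseteq V$ is upward closed for $\le$, then $\mathrm{Aut}^0(A_\Gamma)$ preserves the normal closure of $S$.*
- *(b) If $a\ne b$ are non-adjacent, then $\mathrm{lk}(a)\cap\mathrm{lk}(b)$ is upward closed.*
- *(c) If $J$ is a maximal join, then $\mathrm{Aut}^0(A_\Gamma)$ preserves the conjugacy class of $A_J$.*
- *(d) Suppose $v$ dominates a vertex adjacent to it. Then $\mathrm{st}(v)\subseteq\mathrm{st}(w)$ for all $w\ge v$. The set $D=\{w:w\ge v\}$ is a clique, and $\mathrm{Aut}^0(A_\Gamma)$ preserves the conjugacy class of $A_D$.*

*Proof.* (a) This is immediate on the generators.

(b) If $u\in\mathrm{lk}(a)\cap\mathrm{lk}(b)$ and $u\le w$, then $a,b\in\mathrm{st}(w)$. Since $a$ and $b$ are non-adjacent, $w$ is neither of them.

(c) Write $J=J_1\sqcup J_2$ as a join. By maximality, no $w\notin J$ is adjacent to all of $J_1$ or to all of $J_2$. So $J$ is upward closed, and transvections preserve $A_J$. So do inversions and partial conjugations by vertices of $J$. For $w\notin J$, the set $J-\mathrm{st}(w)$ is a join, hence connected. So a partial conjugation by $w$ acts on $A_J$ as the identity or as $\mathrm{ad}_w$.

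(d) Let $u\le v$ be adjacent to $v$, and let $w\ge v$. Then $u\in\mathrm{st}(w)$, so $w\in\mathrm{st}(u)\subseteq\mathrm{st}(v)$. Hence $v\in\mathrm{st}(w)$ and $\mathrm{st}(v)\subseteq\mathrm{st}(w)$. Thus $D\subseteq\mathrm{st}(v)\subseteq\mathrm{st}(w)$ for all $w\in D$, so $D$ is a clique. It is upward closed, so transvections and inversions preserve $A_D$. A partial conjugation by $y$ acts on the subgroup generated by any clique as the identity or as $\mathrm{ad}_y$. ∎

**Lemma 3.2.** *Let an amenable group $P$ act isometrically on a metric space. If $g\in P$ is central and has stable translation length $\tau>0$, then there is a homomorphism $\chi:P\to\mathbb R$ with $\chi(g)=\tau$.*

*Proof.* This is a standard averaging argument. Fix a point $o$. Since $d(o,g^no)\ge|n|\tau$, the function
$$b(x)=\inf_{n\in\mathbb Z}\big(d(x,g^no)+n\tau\big)$$
is finite. It is 1-Lipschitz and satisfies $b(gx)=b(x)+\tau$. For $p\in P$, the function $f_p(q)=b(qpo)-b(qo)$ is bounded on $P$. We have $f_{pp'}(q)=f_p(q)+f_{p'}(qp)$ and $f_g\equiv\tau$. Let $\chi(p)$ be the value of a right-invariant mean on $f_p$. ∎

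### Minors

For $p$ in $\mathrm{Out}(A_\Gamma)$ or $\mathrm{Hol}(A_\Gamma)$, let $M(p)=(m_{vu}(p))$ be the matrix of its outer class on $H_1(A_\Gamma)=\mathbb Z^V$. Thus $m_{vu}(p)$ is the exponent sum of $v$ in the image of $u$.

Let $P$ be a subgroup of either group. A *minor* of $P$ is a homomorphism $\sigma$ from $P$ to $\mathrm{Out}(A_\Lambda)$ or $\mathrm{Hol}(A_\Lambda)$, with $\Lambda\subsetneq V$, such that $M(\sigma(p))$ is the $\Lambda\times\Lambda$ submatrix of $M(p)$ for all $p$.

Restriction to a proper invariant subgroup $A_\Lambda$ is a minor. For outer automorphisms, invariance of the conjugacy class is enough, by (F2). Another example is *exclusion* of a nonempty set $S$ with invariant normal closure, meaning passage to the quotient $A_{V-S}$.

A *cone vertex* is a vertex adjacent to all others. The cone vertices generate the centre of $A_\Gamma$.

**Proposition 3.3.** *Suppose $\Gamma$ is nonempty and has no cone vertex. Let $P$ be a polycyclic subgroup of $\mathrm{Out}(A_\Gamma)$ or $\mathrm{Hol}(A_\Gamma)$. Then some finite-index subgroup of $P$ has a finite, jointly injective family consisting of minors and homomorphisms to $\mathbb R$.*

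*Proof.* Put $G=A_\Gamma$. We may assume that the outer classes of elements of $P$ lie in $\mathrm{Out}^0(G)$.

If $\Gamma$ is disconnected, the $G_i$ in the Grushko decomposition are the groups of the components with at least two vertices. The statement then follows from Theorem D.

If $V=V_1\sqcup V_2$ is a join, a vertex of one part dominating a vertex of the other would be a cone vertex. So both parts are upward closed, and both direct factors are invariant. The two exclusions are jointly injective.

From now on $\Gamma$ is connected and not a join. For each vertex $a$, choose a vertex $a'$ at distance two, and put $S_a=\mathrm{lk}(a)\cap\mathrm{lk}(a')\neq\emptyset$. By Lemma 3.1, we can exclude each $S_a$, and we can restrict outer automorphisms to each maximal join. By (2), it suffices to treat subgroups of $\mathrm{Out}^0(G)$ and of $\mathrm{Aut}^0(G)$.

*Case 1: $P\le\mathrm{Out}^0(G)$.* We show that these restrictions and exclusions are jointly injective. The idea of combining them comes from [CV2, §4]. Let $\alpha$ represent an element of all the kernels. Every star lies in a maximal join, so for each $v$ there is $g_v\in G$ with $\alpha=\mathrm{ad}_{g_v}$ on $A_{\mathrm{st}(v)}$.

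For vertices $a$ and $x\notin\mathrm{st}(a)$, let $\varepsilon_a(x)$ be the exponent sum of $a$ in any $g$ with $\alpha(x)=gxg^{-1}$. This is well defined, since the centraliser of $x$ is $A_{\mathrm{st}(x)}$. Neither $a$ nor $x$ lies in $S_a$, so $\varepsilon_a(x)$ can be computed in $A_{V-S_a}$, where $\alpha$ is inner. Hence $\varepsilon_a(x)$ does not depend on $x$. After composing $\alpha$ with an inner automorphism, we may assume that every $\varepsilon_a$ is zero.

If $a\notin\mathrm{st}(v)^\perp$, some $x\in\mathrm{st}(v)$ lies outside $\mathrm{st}(a)$, so $a$ has exponent sum zero in $g_v$. Multiplying $g_v$ on the right by an element of $A_{\mathrm{st}(v)^\perp}$, we can therefore arrange that $g_v\in[G,G]$.

Let $v$ and $w$ be adjacent. Then $g_v^{-1}g_w\in A_\Delta$, where $\Delta=(\mathrm{st}(v)\cap\mathrm{st}(w))^\perp$. Since $v,w\in\mathrm{st}(v)\cap\mathrm{st}(w)$, we have $\Delta\subseteq\mathrm{st}(v)\cap\mathrm{st}(w)$, so $\Delta$ is a clique. Hence $A_\Delta\cap[G,G]=1$ and $g_v=g_w$. As $\Gamma$ is connected, $\alpha$ is inner.

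*Case 2: $P\le\mathrm{Aut}^0(G)$.* Regard $N=P\cap\mathrm{Inn}(G)$ as a $P$-invariant subgroup of $G$. It is abelian by (F4). By Case 1, it suffices to find maps that are jointly injective on $N$, and we assume $N\ne1$. Let $\mathcal J$ be the set of conjugates of the $A_J$, for $J$ a maximal join. The group $\mathrm{Aut}^0(G)$ permutes $\mathcal J$.

Suppose first that $N$ lies in some member of $\mathcal J$. The intersection of all such members is a proper $P$-invariant parabolic subgroup. Conjugating $P$ by an inner automorphism does not change $M$, so we may assume that this subgroup is $A_\Lambda$. Restriction gives a minor $P\to\mathrm{Aut}(A_\Lambda)$.

A nontrivial $g\in N$ in the kernel of this minor is central in $A_\Lambda$, so it lies in the subgroup generated by a clique. Hence some vertex $a$ has nonzero exponent sum in $g$. Both $a$ and $a'$ lie in $V-S_a$, so $a$ is not a cone vertex of that graph. The image of $g$ in $A_{V-S_a}$ is therefore not central. So $\mathrm{ad}_g$ survives under the minor $P\to\mathrm{Aut}(A_{V-S_a})$.

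Suppose now that $N$ lies in no member of $\mathcal J$. By (F2), $N=\langle g\rangle$ is cyclic. Passing to index at most two, we may assume that $g$ is central in $P$.

Make $\mathcal J$ into a graph by joining subgroups that intersect nontrivially. This graph is connected. Indeed, the subgroups $A_J$ lie in one component, because $\Gamma$ is connected and every star lies in some $J$. Each generator of $G$ fixes some $A_J$, so this component is $G$-invariant.

For $Q\in\mathcal J$, let $\pi(Q)$ be the set of vertices of $\Gamma^e$ that lie in $Q$. Applying the retraction $G\to A_J$ shows that each element of $\pi(A_J)$ is conjugate in $A_J=A_{J_1}\times A_{J_2}$ to a vertex of $J$. It therefore lies in one of the two factors. So each $\pi(Q)$ has diameter at most 2 in $\Gamma^e$. By (F3), adjacent $Q,Q'$ satisfy $\pi(Q)\cap\pi(Q')\ne\emptyset$. For $y\in\pi(Q)$ it follows that
$$d_{\Gamma^e}(y,g^nyg^{-n})\le 2\,d_{\mathcal J}(Q,g^nQg^{-n})+2 .$$
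By (F5), $g$ has positive stable translation length on $\mathcal J$. Lemma 3.2 gives a homomorphism $P\to\mathbb R$ that is injective on $N$. ∎

It remains to treat cone vertices. For $p\in\mathrm{Out}(A_\Gamma)$ put $\widehat M(p)=M(p)$. For $p=(g,\alpha)\in\mathrm{Hol}(A_\Gamma)$, let $\widehat M(p)$ be the affine map $x\mapsto M(p)x+[g]$ of $\mathbb Z^V$. In both cases $\widehat M$ is a homomorphism.

**Lemma 3.4.** *Suppose the set $Z$ of cone vertices is nonempty, and let $\sigma$ be the exclusion of $Z$. If $\sigma(p)=1$ and $\widehat M(p)$ preserves the $z$-coordinate for every $z\in Z$, then $p=1$.*

*Proof.* We have $A_\Gamma=A_Z\times A_{V-Z}$, with $A_Z$ the centre. Take $\alpha$ to be the automorphism part of $p$, or in the outer case a representative inducing the identity on $A_\Gamma/A_Z$. Then $x^{-1}\alpha(x)\in A_Z$ for all $x$. These elements have zero exponent sums, so they are trivial. In the holomorph case the same applies to the translation part $g\in A_Z$. ∎

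## 4. Bounding the nilpotency class

**Proposition 4.1.** *Let $P$ be a polycyclic subgroup of $\mathrm{Out}(A_\Gamma)$ or $\mathrm{Hol}(A_\Gamma)$. Suppose $m_{vu}(p)=0$ for all $p\in P$ and all adjacent $u,v$. Then $P$ is virtually abelian.*

*Proof.* Induct on $|V|$, starting with the empty graph. The hypothesis passes to the images of minors. If there is no cone vertex, apply Proposition 3.3.

Otherwise use the notation of Lemma 3.4. For $z\in Z$, the only nonzero entry in row $z$ of $M(p)$ is $m_{zz}(p)=\pm1$. After passing to finite index, these entries are all $1$. Then $\widehat M(p)$ changes the $z$-coordinate by a constant $t_z(p)$, and $t_z:P\to\mathbb Z$ is a homomorphism. By Lemma 3.4, $P$ embeds in $\sigma(P)\times\mathbb Z^Z$, which is virtually abelian by induction. ∎

Call a preorder $\preceq$ on $V$ *admissible* if $u\preceq v$ implies $u\le v$. Its *height* is the largest size of a clique whose vertices are pairwise comparable. Domination itself has height $h(\Gamma)$. Write $u\prec v$ if $u\preceq v$ and $v\not\preceq u$.

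Say that $P$ is *$\preceq$-triangular* if $m_{vu}(p)\ne0$ implies $u\preceq v$, for all $p\in P$. Matrices with this property form a ring, so $\mathrm{Out}^0(A_\Gamma)$ is $\le$-triangular.

The restriction of $\preceq$ to a subgraph is admissible and has no greater height, and the images of minors are triangular for it. This lets us induct even though $h(\Lambda)$ can exceed $h(\Gamma)$. A similar device appears in [Wa].

Let $\mathcal V_c$ be the class of groups having a finite-index subgroup whose commutator subgroup is nilpotent of class at most $c$. It is closed under subgroups, finite products and finite-index overgroups.

**Proposition 4.2.** *Let $P$ be a polycyclic subgroup of $\mathrm{Out}(A_\Gamma)$ or $\mathrm{Hol}(A_\Gamma)$. Suppose $P$ is triangular for an admissible preorder $\preceq$ of height at most $h$, where $h\geq1$. Then $\widehat M(P)\in\mathcal V_c$ for $c=\lfloor2h/3\rfloor$.*

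*Proof.* In the holomorph case, add an isolated vertex $t$ and apply (1). Extend the preorder by placing $t$ strictly below every other vertex. The hypotheses persist, and the new matrix group is isomorphic to $\widehat M(P)$. So assume $P\le\mathrm{Out}(A_\Gamma)$.

After passing to finite index, $P\le\mathrm{Out}^0(A_\Gamma)$ and $M(P)$ has connected Zariski closure. By the Lie–Kolchin theorem, $M([P,P])$ is unipotent.

*Step 1: refining the preorder.* For each equivalence class $C$ of $\preceq$, the diagonal $C\times C$ block of $M$ is a representation of $P$ on $\mathbb Q^C$.

Suppose $C$ is a clique. Its vertices have equal stars, so every element of $GL(\mathbb Z^C)$ extends to an automorphism of $A_\Gamma$ fixing the other vertices. Conjugating $P$ by such an automorphism preserves all our assumptions.

Choose a composition series of $\mathbb Q^C$ and a basis of $\mathbb Z^C$ adapted to it. After conjugation, $C=C_1\sqcup\dots\sqcup C_s$, and the terms of the series are spanned by the sets $C_i\cup\dots\cup C_s$. Refine the preorder inside $C$ so that its classes are $C_1\prec\dots\prec C_s$. The height does not increase, and $P$ remains triangular.

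We may thus assume that the representation on every class which is a clique is irreducible over $\mathbb Q$. The vectors fixed by the unipotent group $M([P,P])$ form a nonzero subrepresentation. Therefore:

> (I) For $n\in[P,P]$, the diagonal block of $M(n)$ on any class which is a clique is the identity.

If $\{u\}$ is a class, then $m_{uu}$ takes values $\pm1$ on $P$, so $m_{uu}\equiv1$ by connectedness. Suppose that $u\prec v$ and that no $w\notin\{u,v\}$ satisfies $u\preceq w\preceq v$. Then $\{u\}$ and $\{v\}$ are classes, and matrix multiplication gives $m_{vu}(pq)=m_{vu}(p)+m_{vu}(q)$. So $m_{vu}$ vanishes on $[P,P]$. Therefore:

> (II) If $u\prec v$ and $m_{vu}$ does not vanish on $[P,P]$, there is $w\notin\{u,v\}$ with $u\preceq w\preceq v$.

*Step 2: a virtually abelian quotient.* Put
$$W=\{v\in V:\ u\preceq v\text{ for some }u\text{ adjacent to }v\}.$$
By Lemma 3.1(d), if $v\in W$ and $v\preceq w$, then $\mathrm{st}(v)\subseteq\mathrm{st}(w)$. Hence $W$ is upward closed for $\preceq$, and every class in $W$ is a clique.

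Let $v\in W$, and let $\alpha$ represent $p\in P$. By Lemma 3.1(d), $\alpha(v)$ is conjugate into the subgroup generated by a clique. So it is conjugate to $\prod_w w^{m_{wv}(p)}$, which lies in $A_W$ by triangularity. Thus $P$ preserves the normal closure of $W$, and acts on $A_{V-W}$ by outer automorphisms.

Adjacent vertices of $V-W$ are incomparable, so Proposition 4.1 applies to this action. Choose a finite-index subgroup $P_1\le P$ whose image in $\mathrm{Out}(A_{V-W})$ is abelian. Then $[P_1,P_1]$ acts trivially on $\mathbb Z^V/\mathbb Z^W$. Together with (I), this gives:

> (III) If $n\in[P_1,P_1]$ and the $(v,u)$ entry of $M(n)-I$ is nonzero, then $v\in W$ and $u\prec v$.

*Step 3: counting vertices.* Suppose that $(M(n_k)-I)\cdots(M(n_1)-I)\ne0$, with $k\ge1$ and all $n_i\in[P_1,P_1]$. By (III), there are vertices
$$u_0\prec u_1\prec\dots\prec u_k,\qquad u_1,\dots,u_k\in W,\qquad m_{u_iu_{i-1}}(n_i)\ne0 .$$
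Since $u_1\in W$, there is a vertex $e_1\preceq u_1$ adjacent to $u_1$. For $2\le i\le k$, (II) gives $e_i\notin\{u_{i-1},u_i\}$ with $u_{i-1}\preceq e_i\preceq u_i$. Along the chain
$$e_1\preceq u_1\preceq e_2\preceq u_2\preceq\dots\preceq e_k\preceq u_k$$
the stars are nested, so its vertices form a clique.

The $u_j$ increase strictly. So no $e_i$ equals any of $u_1,\dots,u_k$, and $e_i=e_j$ forces $|i-j|\le1$. The chain therefore has at least $k+k/2$ distinct vertices. Hence $3k/2\le h$, that is, $k\le c$.

Let $R$ be the non-unital ring generated by the matrices $M(n)-I$ for $n\in[P_1,P_1]$. We have shown that $R^{c+1}=0$. The $j$-th term of the lower central series of $I+R$ lies in $I+R^j$. So $M([P_1,P_1])$ is nilpotent of class at most $c$. ∎

**Proposition 4.3.** *Under the hypotheses of Proposition 4.2, $P\in\mathcal V_c$.*

*Proof.* Fix $h$ and induct on $|V|$, starting with the empty graph. Images of minors lie in $\mathcal V_c$ by induction. If there is no cone vertex, apply Proposition 3.3. Otherwise $P$ embeds in $\sigma(P)\times\widehat M(P)$ by Lemma 3.4, and Proposition 4.2 applies to the second factor. ∎

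## 5. Proof of Theorem A

Put $G=A_\Gamma$. The lower central quotients $N_j=G/\gamma_{j+1}(G)$ are torsion-free. Let $K_j$ be the kernel of $\mathrm{Out}(G)\to\mathrm{Out}(N_j)$. Wade [Wa] proved that $\bigcap_{j\geq 1}K_j=1$ and that each $K_j/K_{j+1}$ is free abelian; see also [To].

**Lemma 5.1.** *If $P\le\mathrm{Out}(G)$ is virtually polycyclic, then $P\cap K_j=1$ for large $j$.*

*Proof.* The Hirsch length drops at every strict inclusion in the chain $P\cap K_j$. So the chain stabilises, and its intersection is trivial. ∎

Let $\mathfrak n_j$ be the rational Mal'cev Lie algebra of $N_j$. The quotient $\mathrm{Aut}(\mathfrak n_j)/\exp(\mathrm{ad}\,\mathfrak n_j)$ is a linear algebraic group over $\mathbb Q$. Fix a faithful $\mathbb Q$-representation of it. The group $\mathrm{Aut}(N_j)$ preserves the lattice spanned by $\log N_j$, so it also preserves a lattice in this representation [Bo, §7]. We obtain homomorphisms
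$$\rho_j:\mathrm{Out}(G)\to GL_{n_j}(\mathbb Z).$$

We claim that $\ker\rho_j=K_j$. Clearly $K_j\le\ker\rho_j\le K_1$. The elements of $\mathrm{Aut}(N_j)$ lying in the real Lie group $\exp(\mathrm{ad}(\mathfrak n_j\otimes\mathbb R))$ form a discrete subgroup of it. This subgroup contains the cocompact subgroup $\mathrm{Inn}(N_j)$, necessarily with finite index. So $\ker\rho_j/K_j$ is finite. As $K_1/K_j$ is torsion-free, the claim follows.

**Lemma 5.2.** *A virtually polycyclic group $P\le\mathrm{Out}(G)[3]$ satisfies every law satisfied by one of its finite-index subgroups.*

*Proof.* We use the classical neatness of congruence subgroups [Bo, §17]. Choose $j$ so that $\rho_j$ is injective on $P$, and let $\alpha$ represent $p\in P$.

The eigenvalues of $M(p)^{\pm1}$ have the form $1+3\xi$, with $\xi$ an algebraic integer. The same is then true of every element of the multiplicative group they generate. This group is torsion-free: if $\zeta$ has prime order $\ell$, then $(\zeta-1)/3$ has norm $\pm\ell/3^{\ell-1}\notin\mathbb Z$.

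The eigenvalues of $\alpha$ on $\mathfrak n_j$ are products of eigenvalues of $M(p)$, so they too generate a torsion-free group. The Zariski closure of $\langle\alpha\rangle$ in $\mathrm{Aut}(\mathfrak n_j)$ is therefore the product of a torus and a unipotent group, and is connected.

It follows that each $\rho_j(p)$ lies in the identity component of the Zariski closure of $\rho_j(P)$. That closure is thus connected, so every finite-index subgroup of $\rho_j(P)$ is dense in it. Laws pass to Zariski closures. ∎

Applied to finite subgroups, the lemma shows that $\mathrm{Out}(G)[3]$ is torsion-free.

**Proof of Theorem A.** By (F6), $H$ is virtually polycyclic.

(1) Put $c=\lfloor2h/3\rfloor$. Apply Proposition 4.3, with the domination preorder, to a polycyclic finite-index subgroup of $H_3\cap\mathrm{Out}^0(G)$. It shows that a finite-index subgroup of $H_3$ satisfies the law
$$\big[[x_0,y_0],[x_1,y_1],\dots,[x_c,y_c]\big]=1,$$
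where the outer commutator is left-normed. By Lemma 5.2, so does $H_3$. Hence $[H_3,H_3]$ is nilpotent of class at most $c$. Being solvable and virtually polycyclic, $H_3$ is polycyclic.

If $h=1$, then $H_3$ is abelian and $\lfloor\log_2(8/3)\rfloor=1$. If $h\ge2$, a nilpotent group of class at most $c$ has derived length at most $\lfloor\log_2c\rfloor+1$. So $H_3$ has derived length at most $\lfloor\log_2c\rfloor+2=\lfloor\log_2(8h/3)\rfloor$.

(2) Omitting the graph symmetries from the generators of $U(A_\Gamma)$ gives a finite-index subgroup. It is triangular for the preorder $\mathrm{lk}(u)\subseteq\mathrm{lk}(v)$, in which adjacent vertices are incomparable. By Proposition 4.1, $H_3$ is virtually abelian. By Lemma 5.2 it is abelian, and by (1) it is finitely generated and torsion-free.

(3) We follow the method of Leininger and McReynolds [LM]. Let $S\le H$ be polycyclic of finite index. It suffices to show that $S$ is closed.

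Polycyclic subgroups of $GL_n(\mathbb Z)$ are closed in the profinite topology ([Seg, Chapter 4], [LM, Theorem 3.7]). So each $SK_j=\rho_j^{-1}(\rho_j(S))$ is closed, and so is $\overline S=\bigcap_jSK_j$.

If the derived subgroup $S^{(l)}$ is trivial, then $\overline S^{(l)}\le\bigcap_j K_j=1$. So $\overline S$ is solvable, and hence virtually polycyclic by (F6). By Lemma 5.1, $\overline S\cap K_j=1$ for some $j$. Since $S\le\overline S\le SK_j$, we conclude that $\overline S=S(\overline S\cap K_j)=S$. ∎

## 6. Proofs of Theorems B and C

Write $E_{ab}$ for the matrix units. For distinct indices we have
$$[I+xE_{ab},\,I+yE_{be}]=I+xyE_{ae}.$$
Suppose a group contains matrices $I+q_iE_{j_ij_{i-1}}$ for $1\le i\le k$, where $k\geq1$, the $q_i$ are nonzero and $j_0,\dots,j_k$ are distinct. The identity shows that its nilpotency class is at least $k$ and its derived length is at least $\lfloor\log_2k\rfloor+1$.

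**Proof of Theorem B.** The transvections along a chain of $h$ nested stars generate the integer unitriangular group of size $h$, as in [CV2, §6.3]. By the observation above, its virtual derived length is at least $\lceil\log_2h\rceil$. The second inequality follows from Theorem A(1). The third holds because $8/3<4$.

The group $\mathbb Z^d*\mathbb Z$ has dimension $d$, and its graph has $h=d$. By (1), its outer automorphism group contains $\mathbb Z^d\rtimes GL_d(\mathbb Z)$. For $d=1$, an infinite cyclic subgroup attains the bounds. So let $d\ge2$ and $c=\lfloor2d/3\rfloor$. The construction below was suggested by Segal's values of $\mu(GL_n(\mathbb Z))$ for $n=1+3\cdot2^t$, reported in [CV2, §6.1].

Consider block matrices with $c+1$ diagonal blocks, numbered $0,\dots,c$, of sizes $1,2,1,2,\dots$. Their total size is $1+\lceil3c/2\rceil\le d+1$. Let $a$ be block diagonal, with blocks alternately $(1)$ and
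$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
Let $S$ be generated by $a$ and all block lower unitriangular integer matrices. Then $S$ is solvable. Its elements have first row $(1,0,\dots,0)$, so it embeds in $\mathbb Z^d\rtimes GL_d(\mathbb Z)$.

Let $S_0\le S$ have finite index. For some $m\geq1$ it contains all $m$-th powers in $S$. If $X$ is an integer matrix supported in block $(i,i-1)$, then $[S_0,S_0]$ contains
$$[a^m,I+mX]=I+m(a^mXa^{-m}-X).$$
The map $X\mapsto a^mXa^{-m}-X$ is injective on this block, because $A^{\pm m}-I$ is nonsingular. Its image therefore has finite index.

Choose an index $j_i$ in the $i$-th diagonal block. Then $[S_0,S_0]$ contains matrices $I+q_iE_{j_ij_{i-1}}$ with $q_i\ne0$, for $1\le i\le c$. So $[S_0,S_0]$ has class at least $c$, and $S_0$ has derived length at least $\lfloor\log_2c\rfloor+2=\lfloor\log_2(8d/3)\rfloor$. ∎

**Proof of Theorem C.** Clearly (1) implies (2). For distinct $u,v$ with $\mathrm{st}(u)\subseteq\mathrm{st}(v)$, write $\tau_{uv}$ for the adjacent transvection $u\mapsto uv$.

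*(2) implies (3).* We use the constructions of [CV2, §6.3]. Suppose (3) fails for $(u,v)$. For $g\in\langle u,v\rangle\cong\mathbb Z^2$, define an automorphism $\beta_g$ as follows.

If (i) fails at $x$, let $\beta_g$ send $x$ to $xg$ and fix the other vertices. For $n\ne0$, $\beta_{v^n}$ acts nontrivially on homology, so it is not inner.

If instead (ii) fails, choose distinct components $Y,Y'$ of $\Gamma-\mathrm{st}(u)$, and vertices $y\in Y$ and $y'\in Y'$ outside $\mathrm{st}(v)$. Let $\beta_g$ conjugate $Y$ by $g$ and fix the other vertices. This is an automorphism because $g$ centralises $A_{\mathrm{st}(u)}$. If $\beta_{v^n}=\mathrm{ad}_b$, then $b\in v^nA_{\mathrm{st}(y)}\cap A_{\mathrm{st}(y')}$, and the exponent sum of $v$ gives $n=0$.

In both cases $\tau_{uv}\beta_g\tau_{uv}^{-1}=\beta_{\tau_{uv}(g)}$. This defines a homomorphism from the Heisenberg group $\mathbb Z^2\rtimes\langle\tau_{uv}\rangle$ to $\mathrm{Out}(A_\Gamma)$. It is injective on the centre $\langle v\rangle$, hence injective.

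*(3) implies (1).* We claim that $\tau=\tau_{uv}$ commutes in $\mathrm{Out}(A_\Gamma)$ with every transvection and partial conjugation, except for $\tau_{vu}$ when that exists.

Let $\beta\neq\tau_{vu}$ be a transvection $x\mapsto xy$ or $x\mapsto yx$. If $y=u$, then (i) forces $x=v$, which is excluded. If $x=v$, then $\mathrm{st}(v)\subseteq\mathrm{st}(y)$ by Lemma 3.1(d), and (i) for the pair $(v,y)$ forces $y=u$, which is again excluded. So $\tau$ fixes $y$ and $\beta$ fixes $v$. If $x\ne u$, the two automorphisms commute. If $x=u$, they commute because $v\in\mathrm{lk}(u)\subseteq\mathrm{st}(y)$.

Let $\beta$ be a partial conjugation by $y\ne u$. One of $\beta$ and $\mathrm{ad}_y^{-1}\beta$ fixes both $u$ and $v$. This representative conjugates every other vertex by a power of $y$, so it commutes with $\tau$.

Finally, consider partial conjugations by $u$. Their product over all components is inner. So by (ii) it suffices to treat a component contained in $\mathrm{st}(v)$. On such a component, conjugation by $u$ and by $uv$ agree, so the partial conjugation commutes with $\tau$. This proves the claim.

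Let $L_0\le U(A_\Gamma)$ be generated by the partial conjugations and non-adjacent transvections. By (F1) and the claim, a finite-index subgroup $L\le\mathrm{Out}(A_\Gamma)$ is generated by pairwise commuting subgroups $L_0,L_1,\dots,L_s$. For $i\ge1$, the group $L_i$ is either $\langle\tau_{uv}\rangle\cong\mathbb Z$ or $\langle\tau_{uv},\tau_{vu}\rangle\cong SL_2(\mathbb Z)$.

The product map $\prod_i L_i\to L$ has central kernel, so the preimage of a solvable subgroup of $L$ is solvable. Its projection to $L_0$ is virtually abelian by Theorem A(2). Its other projections are virtually cyclic. Hence solvable subgroups of $L$ are virtually abelian, and (1) follows from (F6). ∎

## References

- [Al] E. Alibegović, *Translation lengths in Out(Fₙ)*, Geom. Dedicata 92 (2002), 87–93.
- [AM] Y. Antolín, A. Minasyan, *Tits alternatives for graph products*, J. Reine Angew. Math. 704 (2015).
- [AMS] Y. Antolín, A. Minasyan, A. Sisto, *Commensurating endomorphisms of acylindrically hyperbolic groups and applications*, Groups Geom. Dyn. 10 (2016).
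- [AG] J. Aramayona, A. Genevois, *A note on nilpotent subgroups of automorphism groups of RAAGs*, arXiv:1803.08284.
- [Ba] A. Baudisch, *Subgroups of semifree groups*, Acta Math. Acad. Sci. Hungar. 38 (1981).
- [BFH] M. Bestvina, M. Feighn, M. Handel, *Solvable subgroups of Out(Fₙ) are virtually abelian*, Geom. Dedicata 104 (2004), 71–96.
- [Bo] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, 1969.
- [CCV] R. Charney, J. Crisp, K. Vogtmann, *Automorphisms of 2-dimensional right-angled Artin groups*, Geom. Topol. 11 (2007).
- [CV1] R. Charney, K. Vogtmann, *Finiteness properties of automorphism groups of right-angled Artin groups*, Bull. Lond. Math. Soc. 41 (2009).
- [CV2] R. Charney, K. Vogtmann, *Subgroups and quotients of automorphism groups of RAAGs*, arXiv:0909.2444.
- [CM] M. Culler, J. Morgan, *Group actions on ℝ-trees*, Proc. London Math. Soc. 55 (1987).
- [Da] M. Day, *On solvable subgroups of automorphism groups of right-angled Artin groups*, arXiv:0910.4789.
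- [Fi] E. Fioravanti, *Growth of automorphisms of virtually special groups*, arXiv:2501.12321.
- [GH] V. Guirardel, C. Horbez, *Boundaries of relative factor graphs and subgroup classification for automorphisms of free products*, arXiv:1901.05046.
- [HM] M. Handel, L. Mosher, *Virtually abelian subgroups of IAₙ(ℤ/3) are abelian*, Michigan Math. J. 69 (2020).
- [Ho1] C. Horbez, *The Tits alternative for the automorphism group of a free product*, arXiv:1408.0546.
- [Ho2] C. Horbez, *The boundary of the outer space of a free product*, Israel J. Math. 221 (2017); arXiv:1408.0543.
- [KK] S. Kim, T. Koberda, *The geometry of the curve graph of a right-angled Artin group*, Internat. J. Algebra Comput. 24 (2014); arXiv:1305.4363.
- [KMT] T. Koberda, J. Mangahas, S. Taylor, *The geometry of purely loxodromic subgroups of right-angled Artin groups*, arXiv:1412.3663.
- [La] M. Laurence, *A generating set for the automorphism group of a graph group*, J. London Math. Soc. 52 (1995).
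- [LM] C. Leininger, D. B. McReynolds, *Separable subgroups of mapping class groups*, arXiv:math/0505225.
- [Mi] A. Minasyan, *Hereditary conjugacy separability of right angled Artin groups and its applications*, arXiv:0905.1282.
- [Seg] D. Segal, *Polycyclic Groups*, Cambridge University Press, 1983.
- [Ser] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989).
- [To] E. Toinet, *Conjugacy p-separability of right-angled Artin groups and applications*, arXiv:1009.3859.
- [Wa] R. Wade, *Johnson homomorphisms and actions of higher-rank lattices on right-angled Artin groups*, J. London Math. Soc. 88 (2013); arXiv:1101.2797.
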